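\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F_{s,t}}
\newcommand{\A}{\mathcal A}
\newcommand{\J}{\mathcal J}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}

\title[Small balls and two fractional perimeters]{A direct proof that small balls minimize the difference of two fractional perimeters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Di Castro, Novaga, Ruffini and Valdinoci proved that, for $s<t$, balls are the only minimizers of the difference between the $t$-perimeter and the $s$-perimeter when the prescribed volume is below a threshold depending only on the dimension and on $t-s$. We give a short proof of this theorem, by comparing the two isoperimetric deficits of an arbitrary measurable set. No existence or regularity theory for minimizers is needed. The quantitative fractional isoperimetric inequality is not used either, and is obtained as a by-product.
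\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns a variational problem in which two fractional perimeters compete. For $\al\in(0,1)$, the $\al$-perimeter of a measurable set $E\subset\R^N$ is
\[
P_\al(E):=\int_E\int_{E^c}\frac{dx\,dy}{|x-y|^{N+\al}},
\]
see \cite{Vis,CRS}. It is related to the classical perimeter $P$ by the formula
\begin{equation}\label{limit}
\lim_{\al\to1^-}(1-\al)P_\al(E)=\omega_{N-1}P(E),
\end{equation}
which holds whenever $|E|$ and $P(E)$ are finite \cite{BBM,Dav}. Here $\omega_k$ is the volume of the unit ball of $\R^k$.

Given $0\le s<t\le1$ and $m>0$, Di Castro, Novaga, Ruffini and Valdinoci \cite{DNRV} considered the problem
\begin{equation}\label{problem}
\min_{|E|=m}\F(E),\qquad \F(E):=(1-t)P_t(E)-sP_s(E).
\end{equation}
As in their paper, $(1-t)P_t(E)$ stands for $N\omega_NP(E)$ if $t=1$, and $sP_s(E)$ stands for $N\omega_N|E|$ if $s=0$. The energy is $+\infty$ when its first term is infinite, and sets which differ by a null set are identified. Their main result is the following.

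\begin{theorem}\label{main}
Let $0\le s<t\le1$. There is $\bar m=\bar m(N,t-s)>0$ such that, for every $m\in(0,\bar m)$, the minimizers of \eqref{problem} are exactly the balls of measure $m$.
\end{theorem}

This is \cite[Theorem 1.2]{DNRV}, and it contains the existence and regularity of minimizers for small volumes \cite[Theorem 1.1]{DNRV}. The original proof first constructs a minimizer. It then shows that the minimizer is a $C^1$-small graph over a sphere, by means of the quantitative isoperimetric inequality of Figalli, Fusco, Maggi, Millot and Morini \cite{F2M3} and of a regularity theory for almost minimal sets which is uniform as $t\to1$. An expansion in the manner of Fuglede \cite{Fug} concludes the argument.

We deduce Theorem \ref{main} from an inequality which holds for all sets. Let $E^*$ be the ball centered at the origin with $|E^*|=|E|$, and define the deficit and the asymmetry of $E$ by
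\[
D_\al(E):=P_\al(E)-P_\al(E^*),\qquad \A(E):=\min_{z\in\R^N}|E\Delta(z+E^*)|.
\]

\begin{theorem}\label{deficits}
Let $N\ge2$ and $\delta\in(0,1)$. There is $C=C(N,\delta)$ such that, if $0<s<t<1$, $t-s\ge\delta$, $|E|=\omega_N$ and $P_t(E)<\infty$, then
\begin{equation}\label{key}
sD_s(E)+\A(E)^2\le C(1-t)D_t(E).
\end{equation}
\end{theorem}

Since $D_s\ge0$, this includes the quantitative inequality of \cite[Theorem 1.1]{F2M3}. The proof relies on three classical facts, stated below where they are needed: the basic properties of polarization, the spectrum of the hypersingular Riesz operator on the sphere, and, for the endpoint $t=1$, formula \eqref{limit}.

The main step concerns sets whose boundary lies in a thin annulus, with no assumption of smoothness or of graph structure. For such a set, $D_\al$ is essentially twice an excess $X_\al$, minus a bulk term. The excess measures the pairs $x\in E$, $y\notin E$ with $|y|<|x|$. It is subadditive along spirals, and this gives $X_s\le C(1-t)X_t$. A computation with the Poisson kernel shows that the bulk term is at most about $X_t$, so that $D_t$ controls $X_t$. The general case is reduced to this one by truncation and polarization.

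Several of these ideas have been used before. The identity for $D_\al$ is the nonlocal calibration of Cabr\'e \cite{Cab} and Pagliari \cite{Pag}, applied to concentric spheres; for nearly spherical sets it appears in \cite[Section 2]{F2M3}. The closest argument to ours is that of Hensel and Laux \cite{HL}, who prove the classical quantitative isoperimetric inequality without regularity theory. They too use a calibration, integrate along rays, and smooth the resulting function. Integration along rays also occurs in stability proofs for Riesz-type energies \cite{Chr,BC}. Lemma \ref{subadd} is a variant of an argument of Bourgain, Brezis and Mironescu \cite{BBM}, and Lemma \ref{trunc} is a two-sided version of the truncation lemma of \cite{F2M3}. The passage from local to global stability along a continuous rearrangement comes from Christ \cite{Chr}; see also \cite{DEFFL}, and \cite{ZZ} for paths made of polarizations. Our contribution lies in Lemmas \ref{orders} and \ref{gap}, which replace the regularity theory and are uniform as $t\to1$.

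The paper \cite{DNRV} also studies a scale-invariant ratio of $P_t$ and $P_s$, which we do not consider. For $t=1$, balls are now known to be optimal for that ratio when $N=2$ \cite{FI,LYYYZ} and when $N=3$ \cite{FLZ}. For $t<1$, their optimality among nearly spherical sets is proved in \cite{ACMM}. These results are not used here.

Section \ref{sec2} collects the general tools. In Section \ref{sec3} we prove \eqref{key} for sets with boundary in a thin annulus. Section \ref{sec4} contains the proofs of Theorems \ref{deficits} and \ref{main}, and ends with the elementary case $N=1$.

\section{Basic properties of fractional perimeters}\label{sec2}

Unless otherwise stated, $N\ge2$, $0<s<t<1$ and $t-s\ge\delta$. In particular $t\ge\delta$ and $1-s\ge\delta$. Positive constants denoted by $c_N$ depend only on $N$, and those denoted by $C$ only on $N$ and $\delta$; both may change at each occurrence. We write $B_r$ for the ball of radius $r$ centered at the origin, $B:=B_1$ and $S:=\partial B$. Integrals over $S$ are taken with respect to surface measure, and $\langle\cdot,\cdot\rangle$, $\|\cdot\|$ refer to $L^2(S)$. All sets are Borel.

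The definition of $P_\al$ gives $P_\al(E)=P_\al(E^c)$ and
\begin{equation}\label{triangle}
P_\al(E)\le P_\al(F)+P_\al(E\Delta F).
\end{equation}
Moreover, for $Z\subset G$,
\begin{equation}\label{split}
P_\al(G\setminus Z)+P_\al(Z)=P_\al(G)+2\int_Z\int_{G\setminus Z}\frac{dx\,dy}{|x-y|^{N+\al}}.
\end{equation}

Different orders will be compared by means of the next lemma.

\begin{lemma}\label{subadd}
Let $g:(0,\infty)\to[0,\infty)$ be bounded and measurable, with $g(r+r')\le g(r)+g(r')$. Then, for $0\le\al<t<1$,
\[
\int_0^4\frac{g(r)}{r^{1+\al}}\,dr\le 8\,\frac{1-t}{t-\al}\int_0^1\frac{g(r)}{r^{1+t}}\,dr.
\]
\end{lemma}

\begin{proof}
Let $G(R):=\int_0^Rg$. Integrating $g(R)\le g(r)+g(R-r)$ over $r\in(0,R)$ gives $Rg(R)\le2G(R)$. Hence $G(R)/R^2$ is non-increasing, and for $R\le1$
\[
\frac{g(R)}{2(1-t)R^t}\le\frac{G(R)}{R^2}\int_0^R\frac{dr}{r^t}
\le\int_0^R\frac{G(r)}{r^{2+t}}\,dr\le\int_0^1\frac{g(r)}{r^{1+t}}\,dr,
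\]
the last step by Fubini's theorem. Now use $g(4R)\le4g(R)$ and integrate against $R^{-1-\al}\,dR$ on $(0,1)$.
\end{proof}

If $|E|<\infty$, the function $g_E(r):=\int_S|E\setminus(E+r\theta)|\,d\theta$ is subadditive and bounded by $N\omega_N|E|$, and $P_\al(E)=\int_0^\infty g_E(r)r^{-1-\al}\,dr$. Therefore
\begin{equation}\label{interp}
sP_s(E)\le C(1-t)P_t(E)+N\omega_N|E|.
\end{equation}
Since $g_B(r)$ is comparable to $\min\{r,1\}$, we also have
\begin{equation}\label{ball}
C^{-1}\le(1-t)P_t(B)\le C,\qquad sP_s(B)\le C.
\end{equation}

Let $H$ be a closed half-space and $\tau$ the reflection in $\partial H$. The polarization of a set $E$ of finite measure is
\[
E^H:=(E\cap\tau E)\cup\big((E\cup\tau E)\cap H\big).
\]
It satisfies $|E^H|=|E|$ and $P_\al(E^H)\le P_\al(E)$, see \cite{Bae}. Moreover, for every $\eps>0$, finitely many polarizations transform $E$ into a set $E'$ with $|E'\Delta E^*|<\eps$, see \cite{BS,VS}. By Fatou's lemma, these facts give the fractional isoperimetric inequality $D_\al(E)\ge0$. Scaling and \eqref{ball} then yield
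\begin{equation}\label{isop}
|E|^{1-t/N}\le C(1-t)P_t(E).
\end{equation}

\begin{lemma}\label{path}
If $|E|=\omega_N$ and $0<\eps<\A(E)$, there is a set $F$ with $|F|=\omega_N$, $\A(F)=\eps$ and $P_t(F)\le P_t(E)$.
\end{lemma}

\begin{proof}
On sets of measure $\omega_N$, the asymmetry is $1$-Lipschitz for the $L^1$ distance. So finitely many polarizations bring it below $\eps$. Consequently there are an iterated polarization $G$ of $E$ and a half-space $H_{a_0}$, where $H_a:=\{x\cdot e\le a\}$, such that $\A(G^{H_{a_0}})\le\eps<\A(G)$. The map $a\mapsto G^{H_a}$ is continuous in $L^1$, because the reflections of $G$ in the hyperplanes $\partial H_a$ are translates of one another. Also $|G^{H_a}\Delta G|\le2|G\setminus H_a|\to0$ as $a\to+\infty$. By the intermediate value theorem we can take $F=G^{H_a}$ for some $a\ge a_0$.
\end{proof}

\begin{lemma}\label{trunc}
For every $\eta\in(0,1)$ there is $\eps_0=\eps_0(N,\delta,\eta)>0$ with the following property. If $P_t(E)<\infty$ and $|E\Delta B|\le\eps_0$, there is a set $F$ such that $B_{1-\eta}\subset F\subset B_{1+\eta}$, $E\Delta F\subset E\Delta B$ and
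\[
P_t(F)+\tfrac12P_t(E\Delta F)\le P_t(E).
\]
\end{lemma}

\begin{proof}
Let $d:\R^N\to\R$ be $1$-Lipschitz and let $P_t(G)<\infty$. Set $Z_r:=G\cap\{d>r\}$ and $\mu(r):=|Z_r|$. We claim that, if $\mu(0)\le\eps_0$, then
\begin{equation}\label{cut}
P_t(G\setminus Z_r)+\tfrac12P_t(Z_r)\le P_t(G)\qquad\text{for some }r\in[0,\eta].
\end{equation}
Suppose not. Then $\mu(\eta)>0$, and by \eqref{split}, for every $r\in[0,\eta]$,
\[
P_t(Z_r)\le4\int_{Z_r}\int_{G\setminus Z_r}\frac{dy\,dx}{|x-y|^{N+t}}
\le\frac{4N\omega_N}{t}\int_{Z_r}\frac{dx}{(d(x)-r)^t},
\]
because $|x-y|\ge d(x)-r$ in the double integral. We apply \eqref{isop} to $Z_r$ and integrate over $r\in(a,b)\subset(0,\eta)$, obtaining
\begin{align*}
(b-a)\,\mu(b)^{1-t/N}&\le C(1-t)\int_{Z_a}\int_a^{\min\{b,d(x)\}}\frac{dr\,dx}{(d(x)-r)^t}\\
&\le C(b-a)^{1-t}\mu(a).
\end{align*}
Let $r_k:=(1-2^{-k})\eta$. If $\mu(r_k)\le2^{-Nk}\eps_0$, this estimate gives
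\[
\mu(r_{k+1})^{1-t/N}\le2^NC\,\big(\eps_0^{1/N}/\eta\big)^t\,\big(2^{-N(k+1)}\eps_0\big)^{1-t/N}.
\]
Choose $\eps_0<\eta^N$ with $2^NC(\eps_0^{1/N}/\eta)^\delta\le1$. By induction, $\mu(r_k)\le2^{-Nk}\eps_0$ for all $k$. Thus $\mu(\eta)=0$, a contradiction which proves \eqref{cut}.

Using \eqref{cut} with $G=E$ and $d(x)=|x|-1$, we remove from $E$ a set $Z'\subset E\setminus B$. Using it again with $G=(E\setminus Z')^c$ and $d(x)=1-|x|$, we add a set $Z''\subset B\setminus E$. The set $F:=(E\setminus Z')\cup Z''$ has the required properties, since $P_t(Z'\cup Z'')\le P_t(Z')+P_t(Z'')$.
\end{proof}

Finally, for $v\in C^2(S)$ let
\[
\J_\al v(\theta):=2\,\mathrm{p.v.}\!\int_S\frac{v(\theta)-v(\xi)}{|\theta-\xi|^{N+\al}}\,d\xi.
\]
This operator is symmetric, and the spherical harmonics of degree $k$ are eigenfunctions. The eigenvalues $\lambda_k^\al$ are explicit quotients of Gamma functions \cite[Lemma 6.26]{Sam}. They increase with $k$, and
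\begin{equation}\label{eigen}
\lambda_0^\al=0,\qquad \lambda_1^\al=\al(N-\al)\frac{P_\al(B)}{N\omega_N},\qquad
\lambda_2^\al=\frac{2N}{N-\al}\,\lambda_1^\al\ge2\lambda_1^\al,
\end{equation}
see \cite[Proposition 2.3]{F2M3}. By \eqref{ball},
\begin{equation}\label{lambda}
C^{-1}\le(1-t)\lambda_1^t\le C.
\end{equation}

\section{Estimates for sets with boundary in a thin annulus}\label{sec3}

This section is devoted to the following result.

\begin{proposition}\label{local}
There is $\eta=\eta(N,\delta)>0$ such that, if $P_t(F)<\infty$ and
\[
B_{1-\eta}\subset F\subset B_{1+\eta},\qquad |F|=\omega_N,\qquad\int_Fx\,dx=0,
\]
then $D_s(F)+|F\Delta B|^2\le C(1-t)D_t(F)$.
\end{proposition}

We fix such a set $F$, with $\eta\le1/16$ small and still to be chosen. The symbol $O(\eta)$ denotes a quantity bounded in absolute value by $c_N\eta$.

We use the coordinates $\theta=x/|x|$ and $\sigma=(|x|^N-1)/N$, in which $dx=d\sigma\,d\theta$. On the annulus $\big||x|-1\big|\le\eta$ we have $d\sigma/d|x|=1+O(\eta)$ and $|\sigma|\le2\eta$. The slice of $F$ in direction $\theta$, extended to $-\infty$, is
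\[
F_\theta:=(-\infty,-1/N]\cup\{\sigma>-1/N:\ (1+N\sigma)^{1/N}\theta\in F\}.
\]
The function $f_\theta:=\chi_{F_\theta}-\chi_{(-\infty,0)}$ vanishes outside $[-2\eta,2\eta]$, and $\sigma f_\theta(\sigma)\ge0$. We set
\[
u(\theta):=\int_\R f_\theta\,d\sigma,\qquad w(\theta):=\int_\R\sigma f_\theta\,d\sigma,\qquad W:=\int_Sw\,d\theta.
\]
Then $|u|\le2\eta$ and $0\le W\le c_N\eta^2$. Since $|f_\theta|\le1$, we have $(\int|f_\theta|)^2\le4w(\theta)$, and so
\begin{equation}\label{asym}
|F\Delta B|^2\le c_NW.
\end{equation}
To compare two slices, for $a\ge0$ and $\theta,\xi\in S$ we let
\[
q(a,\theta,\xi):=|(F_\theta-a)\setminus F_\xi|.
\]
This quantity is bounded by $4\eta$ and vanishes for $a\ge4\eta$. The excess of order $\al\in[0,1)$ is
\[
X_\al:=\int_S\int_S\int_0^\infty\frac{q(a,\theta,\xi)}{(a^2+|\theta-\xi|^2)^{\frac{N+\al}2}}\,da\,d\theta\,d\xi.
\]

\begin{lemma}\label{calib}
For $\al\in\{s,t\}$, the excess $X_\al$ is finite and
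\[
D_\al(F)=(2+O(\eta))X_\al-(1+O(\eta))\lambda_1^\al W.
\]
\end{lemma}

\begin{proof}
Let $K_r(x,y):=|x-y|^{-N-\al}\chi_{\{|x-y|>r\}}$ and $\zeta(x,y):=\operatorname{sgn}(|y|-|x|)$. Almost everywhere $1=\zeta+2\chi_{\{|y|<|x|\}}$, and $\int_F\int_F\zeta K_r=0$ by antisymmetry. Hence
\[
\int_F\int_{F^c}K_r\,dy\,dx=\int_F\int_{\R^N}\zeta K_r\,dy\,dx+2\int_F\int_{B_{|x|}\setminus F}K_r\,dy\,dx.
\]
At least half of every sphere centered at $x$ lies outside $B_{|x|}$. So $\int_{\R^N}\zeta K_r\,dy$ is nonnegative and increases as $r\downarrow0$. By scaling and rotation invariance, its limit has the form $h_\al|x|^{-\al}$. Monotone convergence gives
\begin{equation}\label{identity}
P_\al(F)=h_\al\int_F\frac{dx}{|x|^\al}+2\int_F\int_{B_{|x|}\setminus F}\frac{dy\,dx}{|x-y|^{N+\al}},
\end{equation}
where the left-hand side is finite by \eqref{interp}. For $B$ in place of $F$, the last term vanishes, and \eqref{eigen} shows that $\al h_\al=\lambda_1^\al$.

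In the last integral of \eqref{identity} both points lie in the annulus. If their coordinates are $(\sigma+a,\theta)$ and $(\sigma,\xi)$, then $a>0$, $\sigma\in(F_\theta-a)\setminus F_\xi$, and
\[
|x-y|^2=(|x|-|y|)^2+|x||y||\theta-\xi|^2=(1+O(\eta))(a^2+|\theta-\xi|^2).
\]
So this integral equals $(1+O(\eta))X_\al$. Finally, since $|F|=|B|$ and $\sigma f_\theta\ge0$,
\begin{align*}
\int_F\frac{dx}{|x|^\al}-\int_B\frac{dx}{|x|^\al}
&=\int_S\int_{-2\eta}^{2\eta}f_\theta(\sigma)\big((1+N\sigma)^{-\al/N}-1\big)\,d\sigma\,d\theta\\
&=-\al(1+O(\eta))W.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{orders}
For $\al\in[0,s]$ we have $X_\al\le C(1-t)X_t$.
\end{lemma}

\begin{proof}
The definition of $q$ gives the triangle inequality
\[
q(a+a',\theta,\xi)\le q(a,\theta,\theta')+q(a',\theta',\xi)\qquad\text{for all }\theta'\in S.
\]
Let $V$ be the set of orthonormal pairs $(\theta,e)$, with the measure $d\theta\,d\mathcal H^{N-2}(e)$. This measure is preserved by the geodesic flow
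\[
(\theta,e)\mapsto(\theta\cos\phi+e\sin\phi,\ -\theta\sin\phi+e\cos\phi),\qquad\phi\in\R.
\]
Therefore $Q(a,\phi):=\int_Vq(a,\theta,\theta\cos\phi+e\sin\phi)$ satisfies
\[
Q(a+a',\phi+\phi')\le Q(a,\phi)+Q(a',\phi').
\]
It follows that the bounded function
\[
g(r):=\int_0^{\pi/2}Q(r\cos\beta,r\sin\beta)\sin^{N-2}\beta\,d\beta
\]
is subadditive. Writing $\xi=\theta\cos\phi+e\sin\phi$ in the definition of $X_\al$, we have
\[
X_\al=\int_0^{4\eta}\int_0^\pi\frac{Q(a,\phi)\sin^{N-2}\phi}{(a^2+4\sin^2(\phi/2))^{\frac{N+\al}2}}\,d\phi\,da,
\]
and likewise for $X_t$. We pass to polar coordinates $(a,\phi)=(r\cos\beta,r\sin\beta)$. In the domain of integration $r\le4$, and $a^2+4\sin^2(\phi/2)$ is comparable to $r^2$. Also $\sin\phi\le\phi$, while $\sin\phi\ge\phi/2$ if $r\le1$. Hence
\[
X_\al\le c_N\int_0^4\frac{g(r)}{r^{1+\al}}\,dr,\qquad\int_0^1\frac{g(r)}{r^{1+t}}\,dr\le c_NX_t,
\]
and Lemma \ref{subadd} concludes the proof.
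\end{proof}

\begin{lemma}\label{gap}
We have $\lambda_1^tW\le(1+C\sqrt\eta)X_t$.
\end{lemma}

\begin{proof}
Let $\rho:=1-\sqrt\eta$, and smooth $u$ with the Poisson kernel:
\[
v(\theta):=\int_Sp(\theta,\xi)u(\xi)\,d\xi,\qquad p(\theta,\xi):=\frac{1-\rho^2}{N\omega_N\,(\eta+\rho|\theta-\xi|^2)^{N/2}}.
\]
Thus $v(\theta)=U(\rho\theta)$, where $U$ is the harmonic extension of $u$ to $B$. If $u=\sum_ku_k$ is the expansion in spherical harmonics, then $v=\sum_k\rho^ku_k$. Since $|U|\le2\eta$, the interior gradient estimate gives
\begin{equation}\label{lip}
|v(\theta)-v(\xi)|\le2N\sqrt\eta\,|\theta-\xi|.
\end{equation}
The volume constraint means that $u_0=0$. The barycenter constraint gives
\[
\Big|\int_Su(\theta)\,\theta\,d\theta\Big|=\Big|\int_{\R^N}(\chi_F-\chi_B)\Big(\frac x{|x|}-x\Big)dx\Big|
\le\int_{F\Delta B}\big||x|-1\big|\,dx\le2W,
\]
so that
\begin{equation}\label{first}
\|u_1\|^2\le c_NW^2\le c_N\eta^2W.
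\end{equation}

\smallskip
\noindent\emph{Step 1: $W$ is controlled by $\langle u,v\rangle$.} By the definition of $q$,
\begin{align*}
\int_0^\infty q(a,\theta,\xi)\,da
&=\iint_{\sigma>\sigma'}\big(\chi_{(-\infty,0)}+f_\theta\big)(\sigma)\,\big(\chi_{[0,\infty)}-f_\xi\big)(\sigma')\,d\sigma\,d\sigma'\\
&=\int_0^\infty\sigma f_\theta+\int_{-\infty}^0\sigma f_\xi-\iint_{\sigma>\sigma'}f_\theta(\sigma)f_\xi(\sigma').
\end{align*}
Adding the same formula with $\theta$ and $\xi$ exchanged, we obtain
\[
\int_0^\infty\big(q(a,\theta,\xi)+q(a,\xi,\theta)\big)\,da=w(\theta)+w(\xi)-u(\theta)u(\xi).
\]
We integrate this identity against $p$, which is symmetric and has integral $1$ in each variable. Where $q\ne0$ we have $a\le4\eta\le\sqrt\eta$, and so
\[
p(\theta,\xi)\le c_N\sqrt\eta\,(a^2+|\theta-\xi|^2)^{-N/2}.
\]
The result is
\begin{equation}\label{step1}
2W-\langle u,v\rangle\le c_N\sqrt\eta\,X_0.
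\end{equation}

\smallskip
\noindent\emph{Step 2: $\langle u,v\rangle$ is controlled by $X_t$.} We have
\[
q(a,\theta,\xi)\ge\int_\R\big(\chi_{F_\theta}(\sigma+a)-\chi_{F_\xi}(\sigma)\big)\,d\sigma=u(\theta)-u(\xi)-a.
\]
Suppose that $b:=v(\theta)-v(\xi)>0$. Keeping only the values $a\in(0,b)$ and using \eqref{lip}, we find
\begin{align*}
(1+c_N\eta)\int_0^\infty\frac{q(a,\theta,\xi)\,da}{(a^2+|\theta-\xi|^2)^{\frac{N+t}2}}
&\ge\frac1{|\theta-\xi|^{N+t}}\int_0^bq(a,\theta,\xi)\,da\\
&\ge\frac{b\,(u(\theta)-u(\xi)-b/2)}{|\theta-\xi|^{N+t}}.
\end{align*}
The last expression is symmetric in $(\theta,\xi)$ and vanishes when $b=0$. Its integral over the pairs with $b>0$ and $|\theta-\xi|>r$ is therefore
\[
\int_S\Big(u(\theta)-\frac{v(\theta)}2\Big)\int_{|\theta-\xi|>r}\frac{v(\theta)-v(\xi)}{|\theta-\xi|^{N+t}}\,d\xi\,d\theta.
\]
As $v$ is smooth, the inner integral converges uniformly to $\frac12\J_tv$ when $r\to0$. Since $\lambda_k^t\ge2\lambda_1^t$ for $k\ge2$ and $u_0=0$, we conclude that
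\begin{equation}\label{step2}
\begin{split}
(1+c_N\eta)X_t\ge\frac12\Big\langle u-\frac v2,\J_tv\Big\rangle
&=\frac12\sum_k\lambda_k^t\rho^k\Big(1-\frac{\rho^k}2\Big)\|u_k\|^2\\
&\ge\frac{\lambda_1^t}2\big(\langle u,v\rangle-\|u_1\|^2\big).
\end{split}
\end{equation}

\smallskip
Together, \eqref{first}, \eqref{step1} and \eqref{step2} give
\[
(1-c_N\eta^2)\lambda_1^tW\le(1+c_N\eta)X_t+c_N\sqrt\eta\,\lambda_1^tX_0.
\]
It remains to note that $\lambda_1^tX_0\le CX_t$, by \eqref{lambda} and Lemma \ref{orders}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
By Lemmas \ref{calib} and \ref{gap}, if $\eta=\eta(N,\delta)$ is small enough,
\[
D_t(F)\ge(1-C\sqrt\eta)X_t\ge\tfrac12X_t.
\]
On the other hand, $D_s(F)\le3X_s\le C(1-t)X_t$ by Lemmas \ref{calib} and \ref{orders}. Finally, $|F\Delta B|^2\le c_NW\le C(1-t)X_t$ by \eqref{asym}, Lemma \ref{gap} and \eqref{lambda}.
\end{proof}

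\section{Minimality of balls for small volumes}\label{sec4}

We first remove the assumption on the position of the boundary.

\begin{proof}[Proof of Theorem \ref{deficits}]
\emph{Step 1: sets with $\A(E)\le\eps$.} Here $\eps=\eps(N,\delta)\in(0,1)$ is a small constant, to be chosen. After a translation, $|E\Delta B|\le\eps$. Let $F$ be given by Lemma \ref{trunc} with a parameter $\eta'$, and set $Z:=E\Delta F$, so that $|Z|\le\eps$.

Write $|F|=\ell^N\omega_N$, and let $z$ be the barycenter of $F$. Since $|\ell-1|+|z|\le c_N\eta'$, we can fix $\eta'=\eta'(N,\delta)$ so that Proposition \ref{local} applies to $(F-z)/\ell$. We require $\eps\le\eps_0(N,\delta,\eta')$. Scaling back,
\begin{equation}\label{forF}
D_s(F)+|F\Delta(z+B_\ell)|^2\le C(1-t)D_t(F).
\end{equation}

For $\al\in(0,1)$ we have $|\ell^{N-\al}-1|\le|\ell^N-1|\le|Z|/\omega_N$. Thus, by \eqref{ball}, replacing $B_\ell$ with $B$ changes $(1-t)P_t$ and $sP_s$ by at most $C|Z|$. Lemma \ref{trunc} then gives
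\[
(1-t)D_t(F)+\tfrac12(1-t)P_t(Z)\le(1-t)D_t(E)+C|Z|.
\]
By \eqref{isop}, $|Z|\le C\eps^{\delta/N}(1-t)P_t(Z)$. We choose $\eps$ so small that the last term can be absorbed, and obtain
\begin{equation}\label{absorb}
(1-t)D_t(F)+(1-t)P_t(Z)+|Z|\le C(1-t)D_t(E).
\end{equation}
On the other hand, by \eqref{triangle} and \eqref{interp},
\[
sD_s(E)\le sD_s(F)+sP_s(Z)+C|Z|\le D_s(F)+C(1-t)P_t(Z)+C|Z|,
\]
while $\A(E)\le|F\Delta(z+B_\ell)|+2|Z|$. Since $|Z|\le1$, inequality \eqref{key} follows from \eqref{forF} and \eqref{absorb}.

\smallskip
\noindent\emph{Step 2: sets with $\A(E)>\eps$.} Lemma \ref{path} provides a set $G$ of measure $\omega_N$ with $\A(G)=\eps$ and $D_t(G)\le D_t(E)$. Step 1 applies to $G$ and gives $\eps^2\le C(1-t)D_t(E)$. Hence, by \eqref{interp}, \eqref{ball} and the bound $\A(E)\le2\omega_N$,
\[
sD_s(E)+\A(E)^2\le C+C(1-t)D_t(E)\le C(1-t)D_t(E).\qedhere
\]
\end{proof}

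\begin{proof}[Proof of Theorem \ref{main}]
Let $N\ge2$; for $N=1$ see Remark \ref{line}. Inequality \eqref{key} extends to the endpoints, with $C=C(N,t-s)$, if we read $(1-t)D_t(E)$ as $N\omega_N(P(E)-P(B))$ for $t=1$, and $sD_s(E)$ as $0$ for $s=0$. Indeed, for $0<s<t=1$ we take $\delta=(1-s)/2$ and pass to the limit by \eqref{limit}. For $s=0$ we use the inequality for the pair $(t/2,t)$ and drop its first term.

A set of measure $m$ and finite energy has the form $\ell E$, with $\ell:=(m/\omega_N)^{1/N}$ and $|E|=\omega_N$. If $m<\bar m:=\omega_NC^{-N/(t-s)}$, then $\ell^{t-s}<1/C$, and \eqref{key} gives
\[
\F(\ell E)-\F(B_\ell)=\ell^{N-t}\big((1-t)D_t(E)-\ell^{t-s}sD_s(E)\big)\ge\frac{\ell^{N-t}}{C}\,\A(E)^2.
\]
So balls are minimizers, and every minimizer has zero asymmetry, which means that it is a ball.
\end{proof}

\begin{remark}\label{line}
Let $N=1$, $|E|=2$ and $P_t(E)<\infty$. Here $g_B(r)=2\min\{r,2\}$. Set $\Gamma(R):=\int_0^R(g_E-g_B)$, so that
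\[
D_\al(E)=(1+\al)\int_0^\infty\frac{\Gamma(r)}{r^{2+\al}}\,dr.
\]
For $R\ge2$ we have $\Gamma(R)=|\{(x,y)\in E\times E:|x-y|>R\}|$, which is nonnegative and non-increasing. On $(0,2]$ the function $g_B$ is linear, so $\Gamma(R)/R^2$ is non-increasing there by the proof of Lemma \ref{subadd}. Hence $\Gamma\ge0$ everywhere, and as in that proof
\[
\Gamma(R)\le(1-t)R^{1+t}D_t(E)\qquad\text{for }R\le2.
\]
Using $\Gamma(R)\le\Gamma(2)$ for $R\ge2$, we obtain \eqref{key} with $\Gamma(2)$ in place of $\A(E)^2$. Since $\Gamma(2)=0$ only if $E$ is an interval, the preceding proof of Theorem \ref{main} applies.
\end{remark}

\end{document}
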